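\documentclass{article}
\usepackage{times,amssymb,amsmath,amsthm}

\def\R{\mathbb R}
\def\O{\mathcal O}
\def\D{\mathcal D}
\def\T{\mathsf T}
\def\N{\mathsf N}
\def\e{\mathrm e}
\def\d{\mathrm d}
\def\tr{\mathop{\mathsf{Tr}}\nolimits}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\textbf{The Berezin--Li--Yau inequality with the Weyl constant for minimal
submanifolds of high dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet eigenvalues of $-\Delta+\frac14|h|^2$ on an open set of finite volume in a
$d$-dimensional submanifold of a Euclidean space, $h$ being the mean curvature vector. We prove
that the Berezin--Li--Yau inequality holds with the constant of Weyl's law, in any codimension, as
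soon as $d$ exceeds an absolute constant. In these dimensions this confirms the conjecture of Cheng
and Yang on sums of eigenvalues of minimal submanifolds. The same argument gives P\'olya's bound
for the counting function up to a factor $1+\O(d^{-1/2})$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mu_1\le\mu_2\le\dots$ be the Dirichlet eigenvalues of the Laplacian on a domain $\Omega$ of
dimension $d$ and volume $|\Omega|$. Weyl's law compares $\mu_k$ with
$$
\mathsf w_k:=4\pi^2\Big(\frac k{\omega_d|\Omega|}\Big)^{2/d},
$$
where $\omega_d$ is the volume of the unit ball of $\R^d$. For $\Omega\subset\R^d$, P\'olya
conjectured that $\mu_k\ge\mathsf w_k$ (see \cite{Pol61}, and \cite{TW26} for recent progress in
the plane). Berezin \cite{Ber72} and Li and Yau \cite{LY83} proved the averaged inequality
\begin{equation}\label{LY}
\frac1k\sum_{j\le k}\mu_j\ge\frac d{d+2}\,\mathsf w_k,\qquad k\ge1,
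\end{equation}
whose constant is optimal. Their proofs use the Fourier transform. They have analogues on
homogeneous spaces \cite{Str96}, but they do not apply to manifolds without symmetries.

This paper deals with \eqref{LY} on submanifolds of Euclidean spaces. For minimal submanifolds,
bounds of the right order follow from the heat kernel comparison of Cheng, Li and Yau \cite{CLY84}.
For a general submanifold with mean curvature vector $h$ (the trace of the second fundamental
form), Cheng and Yang \cite{CY09} obtained
\begin{equation}\label{CY}
\frac1k\sum_{j\le k}\mu_j+\frac14\sup_\Omega|h|^2\ge\frac d{\sqrt{(d+2)(d+4)}}\,\mathsf w_k.
\end{equation}
They conjectured that \eqref{LY} and P\'olya's inequality hold on manifolds after a shift of the
eigenvalues, and that no shift is needed on minimal submanifolds. Commutator identities
\cite{CC08,EHI09,HS97} give the Weyl constant for Riesz means of order $\gamma\ge2$
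\cite{HH08,HS11}, whereas \eqref{LY} corresponds to $\gamma=1$. As far as we know, \eqref{LY} had
not been proved for general minimal submanifolds in any dimension $d\ge3$.

Our setting and results are the following. Let $x:\Sigma\to\R^N$ be a smooth immersion of a
$d$-dimensional manifold, endowed with the induced metric, so that $h=\Delta x$. Let
$\Omega\subset\Sigma$ be an open set of finite volume, and let $\lambda_1\le\lambda_2\le\dots$ be
the Dirichlet eigenvalues on $\Omega$ of
$$
H:=-\Delta+\tfrac14|h|^2,
$$
defined by the min-max principle on $C_0^\infty(\Omega)$. We do not assume that $\Sigma$ is
complete, and $\Omega=\Sigma$ may be a closed manifold. In Theorem \ref{main} we show that there is
an absolute constant $d_0$ such that, for $d\ge d_0$,
\begin{equation}\label{Berezin}
\sum_j(\Lambda-\lambda_j)_+^\gamma
\le\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+d/2)}\,|\Omega|\,\Lambda^{\gamma+d/2}
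=:R^0_\gamma(\Lambda),\qquad\gamma\ge1,\quad\Lambda>0.
\end{equation}
Hence \eqref{CY} holds with the optimal constant $d/(d+2)$, and \eqref{LY} holds on every minimal
submanifold of dimension $d\ge d_0$ (Corollary \ref{minimal}). On these submanifolds we also obtain
$\mu_k\ge\big(1-\O(d^{-3/2})\big)\mathsf w_k$, while \eqref{CY} gives the factor
$1-3/d+\O(d^{-2})$. The number $d_0$ is effective but large, and we do not compute it. We do not
settle the conjecture on sums for $d<d_0$, and we prove the conjecture on individual eigenvalues
only up to the factor just stated.

A doubling argument, given in the appendix, reduces the problem to closed manifolds. On these, the
Riesz means of orders one and two are related by an identity whose remainder $\kappa$ has the
unfavourable sign (Section \ref{Riesz}). This remainder is a sum over transitions
$\lambda_j<\Lambda<\lambda_k$, with weights of size $\lambda_k-\lambda_j$. In Section \ref{Heat} we
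show, with explicit dependence on $d$, that the deficit in the inequality of order two controls the
same transitions with the smaller weights $(\lambda_k-\lambda_j)^2$. The main task is to gain the
missing power. In Section \ref{Decomposition} we separate the terms that are singular at the energy
$\Lambda$ from those that are small in the Hilbert--Schmidt norm, and we estimate the singular
terms by perturbing $H$ with an arbitrary smoothing operator. In Section \ref{Proofs} we test this
estimate against the solution of an auxiliary equation on $\Sigma\times\Sigma$. It turns out that
$\kappa$ uses up only a fraction $\O(d^{-1/2})$ of the deficit.

We end with some notation. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$
for functions and to the Hilbert--Schmidt class for operators, and $\|\cdot\|_\infty$ is the
operator norm. Operators are identified with their kernels $F(p,q)$, $p,q\in\Sigma$, and are called
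\emph{smooth} if their kernel is smooth. For families $F=(F_1,\dots,F_N)$ we set
$F\cdot G:=\sum_\alpha F_\alpha G_\alpha$,
$\langle F,G\rangle:=\sum_\alpha\langle F_\alpha,G_\alpha\rangle$ and
$\|F\|^2:=\langle F,F\rangle$. The letters $C,c$ denote positive constants independent of $d$, $N$
and the immersion, and $\O(a)$ is a quantity of norm at most $Ca$. We write $E^\perp:=1-E$ for a
projection $E$, and $f[a,b]:=\frac{f(a)-f(b)}{a-b}$, with $f[a,a]:=f'(a)$.

\section{Commutators on a closed submanifold}\label{Commutators}

From here to the end of Section \ref{closed} we assume that $\Omega=\Sigma$ is closed and that
$d\ge300$. Tangent vectors are regarded as vectors of $\R^N$, and $\T_p$, $\N_p$ are the orthogonal
projections onto the tangent and normal spaces at $p$. We define families of $N$ operators by
$$
\Pi:=\tfrac i2[H,x]=-i\big(\nabla+\tfrac12h\big),\qquad
\partial F:=i[F,x],\qquad JF:=\tfrac12(\Pi F+F\Pi).
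$$
The components of $\Pi$ are symmetric. Since $\nabla u$ is tangent and $h$ is normal, we have
\begin{equation}\label{algebra}
\Pi\cdot\Pi=H,\qquad\partial H=2\Pi,\qquad\partial\cdot\Pi=d,\qquad\N\Pi=-\tfrac i2h.
\end{equation}
The first identity implies, for any family $F$, that
\begin{equation}\label{row}
\|f(H)\Pi\cdot F\|,\ \|F\cdot\Pi f(H)\|\le\sup_{\lambda\ge0}\sqrt\lambda\,|f(\lambda)|\,\|F\|.
\end{equation}
The $\partial_\alpha$ are derivations which commute with taking adjoints. For the Hilbert--Schmidt
product, $\partial_\alpha$ is antisymmetric, while $J_\alpha$ and $[\Pi_\alpha,\cdot\,]$ are
symmetric on smooth operators. If a selfadjoint operator $B$ has an orthonormal eigenbasis with
eigenvalues $b_j$, then $(\partial B)_{jk}=i(b_j-b_k)x_{jk}$ in this basis, and so
\begin{equation}\label{chain}
\big(\partial f(B)\big)_{jk}=f[b_j,b_k]\,(\partial B)_{jk}.
\end{equation}

Put $r:=x(p)-x(q)$, $r^2:=|r|^2$ and $\rho:=(1+r^2/d)^{1/2}$. The kernels of $\partial F$, $\Pi F$
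and $F\Pi$ are $-irF$, $\Pi_pF$ and $-\Pi_qF$, where the index indicates the variable on which
$\Pi$ acts. Therefore, for a smooth function $a$ on $\R^N$, acting on kernels by multiplication,
\begin{equation}\label{Jcomm}
[J,a(r)]=-\tfrac i2(\T_p+\T_q)(\nabla a)(r),\qquad\partial\cdot J=J\cdot\partial+d.
\end{equation}
Let $\D$ be the domain of the closure of $J$, initially defined on smooth operators. This space is
stable under multiplication by smooth functions on $\Sigma\times\Sigma$. We equip it with the norm
$$
\|U\|_\D:=\sqrt d\,\|U\|+\|JU\|.
$$
The usual commutator proof of Hardy's inequality gives the following.

\begin{Lemma}\label{Hardy}
One has $\|\rho^{-1}U\|\le3d^{-1/2}\|JU\|$ for each $U\in\D$.
\end{Lemma}

\begin{proof}
The matrix $\frac12(\T_p+\T_q)$ lies between $0$ and $1$ and has trace $d$. So \eqref{Jcomm} gives
$i\sum_\alpha[J_\alpha,r_\alpha\rho^{-2}]\ge(d-2)\rho^{-2}$. As
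$|r|\rho^{-2}\le\sqrt d\,\rho^{-1}$, we get
$(d-2)\|\rho^{-1}U\|^2\le2\sqrt d\,\|JU\|\,\|\rho^{-1}U\|$.
\end{proof}

\section{Riesz means}\label{Riesz}

This section contains the trace identity of Harrell and Stubbe \cite{HS97,HS11,Stu10} in the form
that we need. In an orthonormal eigenbasis of $H$ we set $m_{jk}:=\sum_\alpha|(\Pi_\alpha)_{jk}|^2$,
so that $\sum_km_{jk}=\lambda_j$. Let $f\in C^1$ decay rapidly together with $f'$. The equality
$\tr\partial\cdot\big(\Pi f(H)\big)=0$ reads $d\tr f(H)+2\sum m_{jk}f[\lambda_j,\lambda_k]=0$, by
\eqref{algebra} and \eqref{chain}. Equivalently,
\begin{equation}\label{sumrule}
\tr\Big(\frac d2f(H)+Hf'(H)\Big)
=\sum_{j,k}m_{jk}\Big(\frac{f'(\lambda_j)+f'(\lambda_k)}2-f[\lambda_j,\lambda_k]\Big).
\end{equation}
We set $R_\gamma(\Lambda):=\tr(\Lambda-H)_+^\gamma$ and
$R_0(\Lambda):=\#\{j:\lambda_j<\Lambda\}$. With $R_\gamma^0$ defined for all $\gamma\ge0$ by the
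formula in \eqref{Berezin}, the relative deficits and the remainder are
$$
\delta_\gamma(\Lambda):=1-\frac{R_\gamma(\Lambda)}{R_\gamma^0(\Lambda)},\qquad
\kappa(\Lambda):=\sum_{\lambda_j<\Lambda<\lambda_k}
m_{jk}\,\frac{(\Lambda-\lambda_j)(\lambda_k-\Lambda)}{\lambda_k-\lambda_j}.
$$

\begin{Lemma}\label{Stubbe}
For each $\Lambda>0$ one has
\begin{equation}\label{deficits}
\delta_2-\delta_1=\frac\kappa{\Lambda R_1^0}\ge0\qquad\hbox{and}\qquad
\Lambda\delta_2'=-\frac{d+4}2\,(\delta_2-\delta_1).
\end{equation}
In particular, $\delta_2$ is non-increasing and non-negative.
\end{Lemma}

\begin{proof}
Taking $f(\lambda)=-\frac12(\Lambda-\lambda)_+^2$ in \eqref{sumrule} we find
$\Lambda R_1-\frac{d+4}4R_2=\kappa$. Since $\Lambda R_1^0=\frac{d+4}4R_2^0$ and $R_2'=2R_1$, this
gives \eqref{deficits}. Finally, $\delta_2(\Lambda)\to0$ as $\Lambda\to\infty$ by Weyl's law.
\end{proof}

\section{Heat kernel}\label{Heat}

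Let $K_s:=\e^{-sH}$ and $g_s(p,q):=(4\pi s)^{-d/2}\e^{-r^2/4s}$, and put
$$
\tau_T:=(4\pi T)^{-d/2}|\Sigma|,\qquad\psi(T):=1-\tau_T^{-1}\tr K_T.
$$
Our aim is to bound commutators with $K_s$ by the deficit $\psi$. We start from the computation
behind Huisken's monotonicity formula \cite{Hui90}: since $\Delta_pr^2=2d+2r\cdot h(p)$, one has
\begin{equation}\label{Huisken}
(\partial_s+H_p)g_s=|z_s|^2g_s,\qquad z_s:=\tfrac12\big(h(p)+s^{-1}\N_pr\big),
\end{equation}
where $\partial_s$ is the time derivative. As $K_s(p,q)\ge0$, Duhamel's formula gives
\begin{equation}\label{comparison}
\int_\Sigma\d y\,K_s(p,y)g_t(y,q)\le g_{s+t}(p,q),\qquad s,t>0.
\end{equation}
Letting $t\to0$ we obtain $K_s\le g_s$, which for $h=0$ is the comparison of \cite{CLY84}.

For fixed $T>0$ and $s\in(0,T)$ we introduce the norm
$$
\|F\|_{(s)}^2:=\iint\d p\,\d q\,|F|^2\,\frac{g_{T-s}}{g_s}.
$$

\begin{Proposition}\label{heatcomm}
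For $T/4\le t<T$ one has
$$
\big\|[\Pi,K_t]\big\|_{(t)}^2\le\frac{32}t\,\tau_T\psi(T)\qquad\hbox{and}\qquad
\|hK_t\|_{(t)}^2\le\frac{80}T\,\tau_T\psi(T).
$$
\end{Proposition}

\begin{proof}
We first prove bounds integrated in time, and then pass to a fixed time.

(i) Put $W_s:=K_s/g_s\in[0,1]$ and $I(s):=\iint g_{T-s}g_sW_s^2$. By \eqref{Huisken},
$$
(\partial_s+H_p)(g_sW_s^2)=-g_s\big(2|\nabla_pW_s|^2+|z_s|^2W_s^2\big).
$$
Using \eqref{Huisken} once more for $g_{T-s}$, we find
$$
-I'(s)=\iint g_{T-s}g_s\Big(2|\nabla_pW_s|^2+\big(|z_s|^2+|z_{T-s}|^2\big)W_s^2\Big).
$$
We have $I(s)\le\iint g_{T-s}K_s\le\tau_T$ by \eqref{comparison}. Since $W^2\ge2W-1$, we also have
$$
\liminf_{s\nearrow T}I(s)\ge(4\pi T)^{-d/2}\int_\Sigma\d q\,W_T(q,q)^2\ge\tau_T\big(1-2\psi(T)\big).
$$
Thus $\int_0^T(-I')\le2\tau_T\psi(T)$.

Let $a:=\nabla_pW_s+z_sW_s$, so that $|a|^2=|\nabla_pW_s|^2+|z_s|^2W_s^2$. Then
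$i\Pi_pK_s=g_s\big(a-\frac r{2s}W_s\big)$. The kernel $K_s$ is symmetric and $r$ is antisymmetric,
so the kernel of $i[\Pi,K_s]$ equals $g_s\big(a(p,q)+a(q,p)\big)$. Moreover
$\frac12(T-2s)h=(T-s)z_{T-s}-sz_s$, whence $|h|^2\le10\big(|z_s|^2+|z_{T-s}|^2\big)$ for
$s\le T/4$. It follows that
\begin{equation}\label{integrated}
\int_0^T\d s\,\big\|[\Pi,K_s]\big\|_{(s)}^2\le8\tau_T\psi(T),\qquad
\int_0^{T/4}\d s\,\|hK_s\|_{(s)}^2\le20\tau_T\psi(T).
\end{equation}

(ii) Let $0<s<t$. The Cauchy--Schwarz inequality and \eqref{comparison} give
$$
|(FK_{t-s})(p,q)|^2\le g_t(p,q)\int_\Sigma\d y\,\frac{|F(p,y)|^2}{g_s(p,y)}\,K_{t-s}(y,q).
$$
We multiply by $g_{T-t}/g_t$, integrate, and apply \eqref{comparison} to the integral in $q$. This
yields $\|FK_{t-s}\|_{(t)}\le\|F\|_{(s)}$, and by symmetry $\|K_{t-s}F\|_{(t)}\le\|F\|_{(s)}$. Since
$K_t=K_sK_{t-s}$, we obtain
$$
\big\|[\Pi,K_t]\big\|_{(t)}^2
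\le2\big\|[\Pi,K_s]\big\|_{(s)}^2+2\big\|[\Pi,K_{t-s}]\big\|_{(t-s)}^2,\qquad
\|hK_t\|_{(t)}^2\le\|hK_s\|_{(s)}^2.
$$
It remains to average over $s\in(0,t)$ and $s\in(0,T/4)$ respectively, and to use
\eqref{integrated}.
\end{proof}

A dilation of the immersion allows us to work at the single energy $\Lambda=d$. We define
\begin{equation}\label{sigma}
\theta(\lambda):=\e^{(d-\lambda)/4},\qquad X:=[\Pi,\theta(H)],\qquad
\sigma^2:=\|\rho^4X\|^2+\|h\,\theta(H)\|^2.
\end{equation}
All error terms below are measured by $\sigma$, which obeys the following bound.

\begin{Corollary}\label{sigmabound}
One has $\sigma^2\le C\sqrt d\,R_0^0(d)\,\delta_2(d)$.
\end{Corollary}

\begin{proof}
(i) We apply \eqref{sumrule} with $f(\lambda)=-T^{-1}\e^{-T\lambda}$. By convexity
$f[\lambda_j,\lambda_k]\ge\e^{-T(\lambda_j+\lambda_k)/2}$, and so
$$
\tau_T\psi'(T)=\tr\big(H-\tfrac d{2T}\big)K_T\le\tfrac12\big\|[\Pi,K_{T/2}]\big\|^2.
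$$
As $\|\cdot\|_{(T/2)}=\|\cdot\|$, Proposition \ref{heatcomm} gives $T\psi'(T)\le32\psi(T)$. Hence
$\psi(T)\le2^{32}\psi(T/2)$ for all $T>0$.

(ii) Now fix $T:=\frac14+\frac d{4(d-2)}$. From
$\tr K_T=\frac{T^3}2\int_0^\infty\d\Lambda\,\e^{-T\Lambda}R_2(\Lambda)$ we get
$$
\psi(T)=\int_0^\infty\d\Lambda\,\pi_T(\Lambda)\,\delta_2(\Lambda),\qquad
\pi_T(\Lambda):=\frac{T^\nu\Lambda^{\nu-1}\e^{-T\Lambda}}{\Gamma(\nu)},\quad\nu:=\frac d2+3,
$$
and similarly for $T/2$. Each $\pi_T$ is a probability density. On $(0,d]$ we have
$\pi_{T/2}/\pi_T\le2^{-d/2}\e^{d/4+1}\le2^{-33}$, because $d\ge300$. By Lemma \ref{Stubbe} this
implies $\psi(T/2)\le\delta_2(d)+2^{-33}\psi(T)$. Together with (i), it gives
$\psi(T)\le2^{33}\delta_2(d)$.

(iii) For $t=\frac14$ one has $g_{T-t}/g_t=(1-2/d)^{d/2}\e^{2r^2/d}\ge c\rho^8$. So Proposition
\ref{heatcomm} yields $\sigma^2\le C\e^{d/2}\tau_T\psi(T)$. Finally, $T\ge\frac12$ and Stirling's
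formula give $\e^{d/2}\tau_T\le(\e/2\pi)^{d/2}|\Sigma|\le C\sqrt d\,R_0^0(d)$.
\end{proof}

\section{Decomposition of the transitions}\label{Decomposition}

Let $P$, $Q$ and $Q_2$ be the spectral projections of $H$ for $[0,d]$, $[0,d+1]$ and $[0,d+2]$. Put
$$
Z:=d-H,\qquad D:=\sum_{\lambda_j\le d<\lambda_k\le d+1}m_{jk}(\lambda_k-\lambda_j).
$$
The finite sum $D$ collects the short transitions across the energy $d$. Unlike the other terms, it
is not directly bounded by
\begin{equation}\label{Xnorm}
\|X\|^2=\sum_{j,k}m_{jk}\big(\theta(\lambda_j)-\theta(\lambda_k)\big)^2\le\sigma^2.
\end{equation}

\subsection{The regular terms}

We say that a real function $f$ on $[0,\infty)$ is \emph{of type} $n\in\{0,1,2\}$ if it vanishes on
$(d,\infty)$, belongs to $W^{n,\infty}$, and satisfies $|f^{(n)}|\le C$. Such a function satisfies
$|f|\le C\theta$. We call it \emph{localised} if it also vanishes on $[0,d-1]$. A localised function
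keeps its type when it is multiplied by $\lambda/d$, $d/\lambda$ or $d/(\lambda+d)$. In operator
expressions we abbreviate $f(H)$ to $f$.

\begin{Lemma}\label{regular}
\begin{enumerate}
\item[(a)] If $f$ vanishes on $(d,\infty)$ and $|f|\le C\theta$, then $Q^\perp\Pi f$ and $hf$ are
$\O(\sigma)$. Also $Q_2^\perp\Pi Q=\O(\sigma)$.
\item[(b)] If $f$ is of type $1$, then $[\Pi,f]$, $\N_pJf$ and $\N_qJf$ are $\O(\sigma)$.
\item[(c)] If $f$ is of type $2$, then $\partial f-2Jf'$, $\N_p\partial f$ and $\N_q\partial f$ are
$\O(\sigma)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The bound on $hf$ follows from \eqref{sigma}. The other two follow from \eqref{Xnorm}, since
$\theta(\lambda_j)-\theta(\lambda_k)\ge c\,\theta(\lambda_j)$ when $\lambda_k\ge\lambda_j+1$.

(b) One has $|f(\lambda_j)-f(\lambda_k)|\le C|\theta(\lambda_j)-\theta(\lambda_k)|$, which bounds
$[\Pi,f]$. Hence $Jf=\Pi f+\O(\sigma)$, and $\N_p\Pi f=-\frac i2hf=\O(\sigma)$. The claim for
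$\N_q$ follows by taking adjoints.

(c) By \eqref{chain}, the entries of $\partial f-2Jf'$ are
$\Pi_{jk}\big(2f[\lambda_j,\lambda_k]-f'(\lambda_j)-f'(\lambda_k)\big)$. The last factor is bounded
by $\big|\int_{\lambda_j}^{\lambda_k}|f''|\big|\le C|\theta(\lambda_j)-\theta(\lambda_k)|$. The
remaining claims follow from (b), applied to $f'$.
\end{proof}

As a first consequence, we have
\begin{equation}\label{kappaD}
\kappa(d)\le\tfrac14D+\big\|Q^\perp\Pi Z_+^{1/2}\big\|^2\le\tfrac14D+C\sigma^2.
\end{equation}
The next lemma compares $J^2f:=J\cdot Jf=\frac12(Hf+\Pi\cdot f\Pi)$ with $Hf$.

\begin{Lemma}\label{Jsquare}
Let $U\in\D$.
\begin{enumerate}
\item[(a)] If $f$ is of type $0$, then
$\langle\Pi\cdot f\Pi-Q\Pi\cdot f\Pi Q,U\rangle=\O(\sigma\|U\|_\D)$.
\item[(b)] If $f$ is localised of type $1$, and $\widetilde f(\lambda):=\frac d\lambda f(\lambda)$,
then
$$
d\,\langle f,U\rangle=\langle J\widetilde f,JU\rangle+\O(\sigma\|U\|_\D).
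$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Put $Y:=Q^\perp\Pi f=\O(\sigma)$. Then
\begin{equation}\label{outerblocks}
\Pi\cdot f\Pi-Q\Pi\cdot f\Pi Q=Y\cdot\Pi+Q\Pi\cdot Y^*=2J\cdot Y-\Pi\cdot Y+Q\Pi\cdot Y^*.
\end{equation}
Since $Q_2^\perp Hf=0$, we have $\Pi\cdot Y=Q_2\Pi\cdot Y-(Q_2^\perp\Pi Q)\cdot\Pi f$. So the last
two terms of \eqref{outerblocks} are $\O(\sqrt d\,\sigma)$, by \eqref{row} and Lemma
\ref{regular}(a). For the first one we use $|\langle J\cdot Y,U\rangle|\le\|Y\|\,\|JU\|$.

(b) The function $\widetilde f$ is of types $0$ and $1$, and $H\widetilde f=df$. One has
$$
2\big(J^2\widetilde f-H\widetilde f\big)
=\big(\Pi\cdot\widetilde f\Pi-Q\Pi\cdot\widetilde f\Pi Q\big)+Q\Pi\cdot[\widetilde f,\Pi]Q,
$$
and the claim follows from (a), \eqref{row} and Lemma \ref{regular}(b).
\end{proof}

\subsection{The singular term}

The chain rule of Lemma \ref{regular}(c) is not available for $Z_+$, because the derivative of
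$\lambda\mapsto(d-\lambda)_+$ jumps. The next proposition shows that it survives, with a suitable
error, when it is tested against families of the form $JU$.

\begin{Proposition}\label{singular}
For each $U\in\D$ one has
$$
\big|\big\langle JP+\tfrac12\partial Z_+,JU\big\rangle\big|
\le C(D+\sigma^2)^{1/2}\big(\|U\|_\D+\|\partial U\|\big).
$$
\end{Proposition}

\begin{proof}
Put $M:=\frac12(HP+Q\Pi\cdot P\Pi Q)$, $L:=Q(JZ_+)Q$ and
$$
\ell(U):=\big\langle M-\tfrac d2Z_+,U\big\rangle-\tfrac12\langle L,\partial U\rangle,\qquad
n(U)^2:=d\,\|U\|^2+\|\partial U\|^2.
$$
By \eqref{Jcomm}, the scalar product to be estimated equals
$\langle J^2P-\frac d2Z_+,U\rangle-\frac12\langle JZ_+,\partial U\rangle$. We have
$JZ_+=L+\O(\sigma)$ by Lemma \ref{regular}(a), and Lemma \ref{Jsquare}(a) allows us to replace
$J^2P$ by $M$. So it is enough to show that $|\ell(U)|\le C(D+\sigma^2)^{1/2}n(U)$. By density and
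linearity we may take $U$ smooth and selfadjoint. Replacing $U$ by its real multiples, we see that
it suffices to prove, for all such $U$,
\begin{equation}\label{goal}
\ell(U)\le\tfrac12D+C\sigma^2+Cn(U)^2.
\end{equation}
In (i)--(iii) we assume that $\|U\|_\infty\le d$, and we estimate the sum rule for the perturbed
operator $B:=Z+U$ from both sides. The assumption is removed in (iv).

(i) The operator $B$ has smooth eigenfunctions and eigenvalues $b_k\le2d$, finitely many of which
are positive. Let $A:=B_+-Z_+$. The matrix element of $A$ between the $j$-th eigenfunction of $H$
and the $k$-th eigenfunction of $B$ is that of $U$ multiplied by $t_{jk}\in[0,1]$, the divided
difference of $s\mapsto s_+$ at $d-\lambda_j$ and $b_k$. If $\lambda_j>2d$, then
$t_{jk}\le2d/(d+\lambda_j)$. So $\lambda_jt_{jk}^2\le2d$ in all cases, and
\begin{equation}\label{Abound}
\|A\|\le\|U\|,\qquad\|\Pi A\|=\|H^{1/2}A\|\le\sqrt{2d}\,\|U\|.
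\end{equation}

(ii) Let $\Phi(s):=\frac12s_+^2$. In the eigenbasis of $B$, define a family $G$ and a number
$\kappa_B$ by
$$
G_{jk}:=\Phi[b_j,b_k]\,\Pi_{jk},\qquad
\kappa_B:=\sum_{b_j>0>b_k}|\Pi_{jk}|^2\,\frac{b_j|b_k|}{b_j+|b_k|}.
$$
Since $\partial B=-2\Pi+\partial U$, the equality $\tr\partial\cdot\big(\Pi\Phi(B)\big)=0$ and
\eqref{chain} give
\begin{equation}\label{perturbed}
\tr HB_+-\kappa_B=\sum_{j,k}|\Pi_{jk}|^2\Phi[b_j,b_k]
=\tfrac d2\tr\Phi(B)+\tfrac12\langle G,\partial U\rangle.
\end{equation}
The case $U=0$ shows that $\frac d2\tr\Phi(Z)\le\tr HZ_+$. Next, $\Phi[a,b]$ lies between $a_+$ and
$b_+$, so $\|G-JB_+\|\le\frac12\|[\Pi,B_+]\|$. With \eqref{Abound} and Lemma \ref{regular}(b) this
gives $G=L+\O(\sigma+\sqrt d\,\|U\|)$. By convexity and \eqref{Abound},
$$
\tr\Phi(B)\le\tr\Phi(Z)+\tr UB_+\le\tr\Phi(Z)+\langle Z_+,U\rangle+\|U\|^2.
$$
Inserting these bounds in \eqref{perturbed}, we obtain
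\begin{equation}\label{upper}
\tr HB_+-\kappa_B\le\tr HZ_++\tfrac d2\langle Z_+,U\rangle+\tfrac12\langle L,\partial U\rangle
+C\sigma^2+Cn(U)^2.
\end{equation}

(iii) For $a,b>0$ one has $\frac{ab}{a+b}|u+v|^2\le a|u|^2+b|v|^2$, which is the variational
principle for the parallel sum \cite{AD69}. Therefore any splitting $\Pi=F+F'$, with $F'$ smooth of
finite rank, gives
$$
\kappa_B\le\tr B_+F\cdot F^*+\tr(B_+-B)\,F'^*\cdot F'.
$$
We use two splittings. Let $Y:=Q^\perp\Pi P=\O(\sigma)$. For $F'=\Pi P$ we have
$$
F\cdot F^*=H-\Pi\cdot P\Pi,\qquad F'^*\cdot F'=HP.
$$
For $F'=P\Pi Q$ we have $F=P^\perp\Pi+Y^*$, and so
$$
F\cdot F^*=HP^\perp+\Pi\cdot Y+Y^*\cdot\Pi P^\perp,\qquad F'^*\cdot F'=Q\Pi\cdot P\Pi Q.
$$
Averaging the two bounds and using the first equality in \eqref{outerblocks}, we get
$$
\tr HB_+-\kappa_B\ge\tr BM-\tfrac12\tr B_+\mathcal E,\qquad
\mathcal E:=\Pi\cdot Y+Y^*\cdot\Pi P^\perp-Y\cdot\Pi-Q\Pi\cdot Y^*.
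$$
Write $B_+=Z_++A$. As $P$ and $Q$ commute with $H$, each of the four terms of $\tr A\mathcal E$ is
bounded by $\|Y\|\,\|H^{1/2}A\|\le C\sigma n(U)$. Only the first term of $\mathcal E$ contributes to
$\tr Z_+\mathcal E$, which equals $\|YZ_+^{1/2}\|^2=\O(\sigma^2)$. Finally, in the eigenbasis of $H$,
$$
2\tr ZM=\tr HZ_++\sum_{\lambda_j\le d,\ \lambda_k\le d+1}m_{jk}(d-\lambda_k)
=2\tr HZ_+-\big\|YZ_+^{1/2}\big\|^2-D.
$$
Here we wrote $d-\lambda_k=(d-\lambda_j)-(\lambda_k-\lambda_j)$ and used the symmetry of $m_{jk}$.
Altogether,
$$
\tr HB_+-\kappa_B\ge\tr HZ_+-\tfrac12D+\langle M,U\rangle-C\sigma^2-Cn(U)^2.
$$
Comparison with \eqref{upper} proves \eqref{goal} when $\|U\|_\infty\le d$.

(iv) In general, write $U=U_1+U_2$, where $U_1:=\chi(U)$ and $\chi(s):=\max\{-d,\min\{s,d\}\}$. Let
$E$ be the spectral projection of $U$ for $\{|s|>d\}$. Then $U_2=EU_2E$ is smooth, its trace norm
is at most $\|U\|^2/d$, and $\tr E\le\|U\|^2/d^2$. Both $\chi(s)$ and $s-\chi(s)$ are $1$-Lipschitz,
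so $n(U_1),n(U_2)\le n(U)$ by \eqref{chain}. Since \eqref{goal} holds for $U_1$, it remains to bound
$\ell(U_2)$. We have $\|M-\frac d2Z_+\|_\infty\le Cd^2$ and
$$
L\cdot L\le\tfrac12\big(Z_+HZ_++Q\Pi\cdot Z_+^2\Pi Q\big)\le Cd^3,
$$
whence $\|LE\|\le C\sqrt d\,\|U\|$. Moreover $E^\perp(\partial U_2)E^\perp=0$. It follows that
$$
|\ell(U_2)|\le Cd\,\|U\|^2+\|LE\|\,\|\partial U_2\|\le Cn(U)^2,
$$
and \eqref{goal} is proved.
\end{proof}

\section{Proof of the main results}\label{Proofs}

We first bound $D$ by applying Proposition \ref{singular} to a suitable operator $V$. This settles
the case of closed manifolds, from which we then deduce the case of open sets.

\subsection{The case of closed manifolds}\label{closed}

Let $w(\lambda):=d/(\lambda+d)$, and define the smooth operator
\begin{equation}\label{S}
S:=w(H)\,\Pi\cdot X=\tfrac12w(H)\sum_\alpha[\Pi_\alpha,X_\alpha].
\end{equation}
The two expressions agree because $\Pi\cdot X+X\cdot\Pi=[H,\theta(H)]=0$. For any bounded real
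function $f$ of compact support,
$$
\langle f,S\rangle=\tfrac12\big\langle[\Pi,wf],X\big\rangle
=\tfrac12\sum_{j,k}m_{jk}\big((wf)(\lambda_j)-(wf)(\lambda_k)\big)
\big(\theta(\lambda_j)-\theta(\lambda_k)\big).
$$
If $f(H)=P$, all terms of this sum are non-negative, and $w\ge\frac12$ on $[0,d]$. If $f$ is of type
$1$, so is $wf$. Hence
\begin{equation}\label{pairing}
\langle P,S\rangle\ge cD,\qquad\langle f,S\rangle=\O(\sigma^2)\quad\hbox{for $f$ of type $1$}.
\end{equation}
The operator $V$ will be the weak solution of $J^2V=S$.

\begin{Lemma}\label{solution}
There exists $V\in\D$ such that $\langle JU,JV\rangle=\langle U,S\rangle$ for all $U\in\D$, and
$$
\|V\|_\D+\|\partial V\|+d^{-1}\|r^2V\|_\D\le C\sigma.
$$
\end{Lemma}

\begin{proof}
We first bound $\rho^4S$ by the argument of Combes and Thomas \cite{CT73}. For fixed $q$ one has
$(H_p+d)S=d\,\Pi_p\cdot X$ and $|\nabla_p\rho^4|\le\rho^4$. Pairing with $\rho^8S$, integrating by
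parts in $p$ and integrating in $q$, we find
$$
\|\Pi(\rho^4S)\|^2+(d-1)\|\rho^4S\|^2\le d\,\sigma\big(\|\Pi(\rho^4S)\|+\|\rho^4S\|\big).
$$
Therefore $\|\rho^4S\|\le C\sqrt d\,\sigma$.

Since $\rho$ is bounded, Lemma \ref{Hardy} shows that $\|JU\|$ is an equivalent Hilbert norm on
$\D$. So $V$ exists by the Riesz representation theorem. We take $U=\rho^6V$ and use
$|[J,\rho^3]|\le3d^{-1/2}\rho^2$, which follows from \eqref{Jcomm}. This gives
$$
\|J(\rho^3V)\|^2-\tfrac9d\|\rho^2V\|^2
\le\mathrm{Re}\,\langle J(\rho^6V),JV\rangle\le\|\rho^2V\|\,\|\rho^4S\|.
$$
By Lemma \ref{Hardy} we have $\|\rho^2V\|\le3d^{-1/2}\|J(\rho^3V)\|$, and hence
$$
\|J(\rho^3V)\|+\sqrt d\,\|\rho^2V\|\le C\sigma.
$$
This bounds $\|\partial V\|$, because $|r|\le\sqrt d\,\rho$. Finally, $V$ and $d^{-1}r^2V$ are of
the form $a(r)\rho^3V$ with $|a|+|\nabla a|\le C\rho^{-1}$. So their norms in $\D$ are $\O(\sigma)$,
by \eqref{Jcomm}.
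\end{proof}

Although $V$ is only of order $\sigma$, its scalar products with functions of $H$ are of order
$\sigma^2$.

\begin{Lemma}\label{second}
Let $f$ be localised.
\begin{enumerate}
\item[(a)] If $f$ is of type $1$, then $d\,\langle f,V\rangle=\O(\sigma^2)$.
\item[(b)] If $f$ is of type $2$, then $\langle f,r^2S\rangle=\O(d\sigma^2)$.
\item[(c)] If $f$ is of type $2$, then $\langle f,r^2V\rangle=\O(\sigma^2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Lemmas \ref{Jsquare}(b) and \ref{solution} give
$d\,\langle f,V\rangle=\langle\widetilde f,S\rangle+\O(\sigma^2)$, and \eqref{pairing} applies.

(b) Multiplication by $r^2$ is the map $-\partial\cdot\partial$. So the Leibniz rule and
\eqref{algebra} give
$$
(H+d)(r^2S)=r^2\big((H+d)S\big)+4\,\partial\cdot(\Pi S)-2dS.
$$
We pair this identity with $f_1/d$, where $f_1:=wf$, and use \eqref{S}:
$$
\langle f,r^2S\rangle=\tfrac12\big\langle[\Pi,r^2f_1],X\big\rangle
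-\tfrac4d\langle\partial f_1,\Pi S\rangle-2\langle f_1,S\rangle.
$$
One has $[\Pi,r^2f_1]=r^2[\Pi,f_1]+2(\N_q-\N_p)\partial f_1$ and $\|r^2X\|\le d\sigma$. So the first
term is $\O(d\sigma^2)$, by Lemma \ref{regular}. The same lemma gives
$\partial f_1=2\Pi f_1'+\O(\sigma)$, and \eqref{row} gives $\|\Pi S\|=\|H^{1/2}S\|\le d\sigma$. Thus
the second term equals $-8\langle d^{-1}Hf_1',S\rangle+\O(\sigma^2)$. By \eqref{pairing}, the second
and third terms are $\O(\sigma^2)$.

(c) Lemmas \ref{Jsquare}(b) and \ref{solution} give
$d\,\langle f,r^2V\rangle=\langle J\widetilde f,J(r^2V)\rangle+\O(d\sigma^2)$. By \eqref{Jcomm} we
have $[J,r^2]=(2-\N_p-\N_q)\partial$. We move $r^2$ to the left factor and discard the normal
components with Lemma \ref{regular}(b)--(c):
$$
\langle J\widetilde f,J(r^2V)\rangle=\langle J(r^2\widetilde f),JV\rangle
+2\langle J\widetilde f,\partial V\rangle-2\langle\partial\widetilde f,JV\rangle+\O(\sigma^2).
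$$
The first term equals $\langle\widetilde f,r^2S\rangle$, which is $\O(d\sigma^2)$ by (b). By Lemma
\ref{regular}(c) and \eqref{pairing},
$$
\langle\partial\widetilde f,JV\rangle=2\langle\widetilde f\,',S\rangle+\O(\sigma^2)=\O(\sigma^2).
$$
Finally, $\langle J\widetilde f,\partial V\rangle
=-\langle\partial\widetilde f,JV\rangle-d\,\langle\widetilde f,V\rangle=\O(\sigma^2)$, by
\eqref{Jcomm} and (a).
\end{proof}

We can now estimate the short transitions.

\begin{Proposition}\label{Dbound}
One has $D\le C\sigma^2$.
\end{Proposition}

\begin{proof}
Fix once and for all $\eta\in C_0^\infty(-1,1)$, real and equal to $1$ near $0$. The function
$\varphi(\lambda):=\frac12(d-\lambda)_+^2\,\eta(d-\lambda)$ is localised of type $2$. The function
$f(\lambda):=\varphi'(\lambda)+(d-\lambda)_+$ vanishes near $d$ and is also of type $2$. Hence
$\partial Z_+=2Jf'-\partial\varphi'+\O(\sigma)$. Using Lemma \ref{solution} and \eqref{Jcomm}, we get
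$$
\big\langle JP+\tfrac12\partial Z_+,JV\big\rangle
=\langle P,S\rangle+\langle f',S\rangle+\tfrac d2\langle\varphi',V\rangle
+\tfrac12\langle J\varphi',\partial V\rangle+\O(\sigma^2).
$$
The second and third terms are $\O(\sigma^2)$, by \eqref{pairing} and Lemma \ref{second}(a). By
Lemmas \ref{regular}(c) and \ref{second}(c),
$$
2\langle J\varphi',\partial V\rangle=\langle\partial\varphi,\partial V\rangle+\O(\sigma^2)
=\langle\varphi,r^2V\rangle+\O(\sigma^2)=\O(\sigma^2).
$$
So \eqref{pairing} and Proposition \ref{singular} with $U=V$ yield
$cD\le C\sigma(D+\sigma^2)^{1/2}$. Since $D$ is finite, the claim follows.
\end{proof}

This leads to a two-sided comparison of the deficits of orders one and two.

\begin{Theorem}\label{closedthm}
There is an absolute constant $C_0$ such that, for every closed immersed submanifold of dimension
$d\ge300$ and every $\Lambda>0$,
$$
\big(1-C_0d^{-1/2}\big)\,\delta_2(\Lambda)\le\delta_1(\Lambda)\le\delta_2(\Lambda).
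$$
If moreover $\varepsilon:=C_0d^{-1/2}\le\frac14$, then
\begin{equation}\label{closedbounds}
R_1(\Lambda)\le R_1^0(\Lambda)\qquad\hbox{and}\qquad
R_0(\Lambda)\le(1-\varepsilon)^{-2}R_0^0(\Lambda).
\end{equation}
\end{Theorem}

\begin{proof}
For the first claim we may assume that $\Lambda=d$, after a dilation of the immersion. By
\eqref{kappaD}, Proposition \ref{Dbound} and Corollary \ref{sigmabound}, we have
$\kappa(d)\le C\sqrt d\,R_0^0(d)\,\delta_2(d)$. Since $R_1^0(d)=\frac{2d}{d+2}R_0^0(d)$, the claim
follows from \eqref{deficits}.

Now let $\varepsilon\le\frac14$. Then $\delta_1\ge0$, which is the first bound in
\eqref{closedbounds}. Put $\beta:=1+d/2$. By \eqref{deficits},
$\Lambda\delta_2'\ge-\varepsilon(\beta+1)\delta_2\ge-\frac\beta2\delta_2$. Define $s>1$ by
$s^\beta=(1-\varepsilon)^{-2}$. Then
$$
s^\beta\delta_1(s\Lambda)\ge s^\beta(1-\varepsilon)\,\delta_2(s\Lambda)
\ge s^{\beta/2}(1-\varepsilon)\,\delta_2(\Lambda)\ge\delta_1(\Lambda).
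$$
This means that $R_1^0-R_1$ is at least as large at $s\Lambda$ as at $\Lambda$. By convexity of
$R_1$ and $R_1^0$,
$$
(s-1)\Lambda R_0(\Lambda)\le R_1(s\Lambda)-R_1(\Lambda)\le R_1^0(s\Lambda)-R_1^0(\Lambda)
\le(s-1)\Lambda\,s^{d/2}R_0^0(\Lambda),
$$
and the second bound follows.
\end{proof}

\subsection{The case of open sets}

We return to the setting of the introduction and put $d_0:=\max\{300,16C_0^2\}$.

\begin{Theorem}\label{main}
Let $\Sigma$ be a smooth manifold of dimension $d\ge d_0$ immersed in some $\R^N$, and let
$\Omega\subset\Sigma$ be open with finite volume. Then the Dirichlet eigenvalues of
$-\Delta+\frac14|h|^2$ on $\Omega$ satisfy \eqref{Berezin} for all $\gamma\ge1$ and $\Lambda>0$.
Furthermore, for each $k\ge1$,
$$
\frac1k\sum_{j\le k}\lambda_j\ge\frac d{d+2}\,\mathsf w_k\qquad\hbox{and}\qquad
\lambda_k\ge\big(1-C_0d^{-1/2}\big)^{4/d}\,\mathsf w_k.
$$
\end{Theorem}

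\begin{proof}
By Theorem \ref{closedthm} and Lemma \ref{double}, both bounds \eqref{closedbounds} hold for
$\Omega$. The first one is \eqref{Berezin} for $\gamma=1$. It extends to $\gamma>1$, as in
\cite{AL78}, through the formula
$$
(\Lambda-\lambda)_+^\gamma
=\gamma(\gamma-1)\int_0^\Lambda\d t\,(\Lambda-t)^{\gamma-2}(t-\lambda)_+,\qquad\lambda\ge0.
$$
It also gives $\sum_{j\le k}\lambda_j\ge k\mathsf w_k-R_1^0(\mathsf w_k)=\frac d{d+2}k\mathsf w_k$.
The second bound, with $\Lambda\searrow\lambda_k$, gives the last claim.
\end{proof}

By the min-max principle, $\lambda_j\le\mu_j+\frac14\sup_\Omega|h|^2$. We obtain the following
statement for the Laplacian.

\begin{Corollary}\label{minimal}
Under the assumptions of Theorem \ref{main}, one has for each $k\ge1$
$$
\frac1k\sum_{j\le k}\mu_j+\frac14\sup_\Omega|h|^2
\ge\frac d{d+2}\,4\pi^2\Big(\frac k{\omega_d|\Omega|}\Big)^{2/d}.
$$
In particular, \eqref{LY} holds if $\Sigma$ is a minimal submanifold of $\R^N$. If $\Sigma$ is a
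minimal submanifold of a unit sphere, closed or not, then $|h|=d$, and \eqref{LY} holds with $\mu_j$
replaced by $\mu_j+d^2/4$.
\end{Corollary}

\begin{Remark}
By Weyl's law, neither the constant in \eqref{Berezin} nor the constant $d/(d+2)$ can be improved,
for any relatively compact $\Omega$ with smooth boundary.
\end{Remark}

\section{Appendix}

We show here that bounds proportional to the volume pass from closed submanifolds to open sets. The
argument uses that these bounds do not depend on the codimension.

\begin{Lemma}\label{double}
Let $F:[0,\infty)\to[0,\infty)$ be non-increasing and right-continuous. Suppose that
$\tr F(H)\le a|\Sigma'|$ for all closed $d$-dimensional manifolds $\Sigma'$ immersed in Euclidean
spaces. Then $\sum_jF(\lambda_j)\le a|\Omega|$ for every open subset $\Omega$ of finite volume of a
$d$-dimensional immersed submanifold.
\end{Lemma}

\begin{proof}
Fix $k\ge1$ and $\zeta>0$. For each $j\le k$, choose a $j$-dimensional subspace of
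$C_0^\infty(\Omega)$ on which the Rayleigh quotient of $H$ is at most $\lambda_j+\zeta$. Take a real
$\phi\in C_0^\infty(\Omega)$ equal to $1$ on an open set $\Omega_0$ which contains the supports of
all these functions. Let $v\in(0,1)$ be a regular value of $\phi$. Then
$$
\Sigma':=\big\{(p,t)\in\Omega\times\R:t^2=\phi(p)-v\big\}
$$
is a smooth closed manifold of dimension $d$. For $s>0$, we immerse it in $\R^{N+1}$ by
$(p,t)\mapsto(x(p),st)$. By dominated convergence, its volume tends to
$2|\{\phi>v\}|\le2|\Omega|$ as $s\to0$.

The manifold $\Sigma'$ contains two disjoint copies of $\Omega_0$, on each of which the immersion is
a translate of $x$. The metric and $|h|$ are unchanged there. So the $2j$-th eigenvalue of $H$ on
$\Sigma'$ is at most $\lambda_j+\zeta$ for $j\le k$, and
$$
2\sum_{j\le k}F(\lambda_j+\zeta)\le a|\Sigma'|.
$$
We conclude by letting $s\to0$, then $\zeta\to0$, and then $k\to\infty$.
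\end{proof}

\end{document}
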